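# Sharper bounds for Hilbert–Samuel functions of parameter ideals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Trung bounded the Hilbert–Samuel function of a system of parameters by a polynomial that is attained exactly for absolutely superficial sequences. We give another polynomial bound, valid in the same generality, whose leading coefficient is always the multiplicity. It equals Trung's bound when that bound is exact. In every other case its error is smaller by a factor of order at least $n$. Its coefficients also bound the regularity of the associated graded module, which replaces the exponent $(d-1)!$ in the bounds of Rossi–Trung–Valla and Linh–Trung by $2^{d-2}$. Examples show that this exponent must grow exponentially with $d$.

## 1. Introduction

Let $(A,\mathfrak m,k)$ be a Noetherian local ring and $M\ne0$ a finitely generated module of dimension $d$. Let $\mathbf a=a_1,\dots,a_d$ be a system of parameters of $M$. Put $\mathfrak q_i=(a_1,\dots,a_i)$, $\mathfrak q=\mathfrak q_d$, $e=e(\mathfrak q;M)$ and
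$$H(n)=\ell(M/\mathfrak q^{n+1}M).$$
The sequence is *absolutely superficial*, or a *$d$-sequence*, if $(\mathfrak q_{i-1}M:a_i)\cap\mathfrak qM=\mathfrak q_{i-1}M$ for all $i$. It is *filter-regular* if every $(\mathfrak q_{i-1}M:a_i)/\mathfrak q_{i-1}M$ has finite length.

### Previous results

Put $\lambda_0=\ell(M/\mathfrak qM)$ and $\lambda_j=\ell\big(M/((\mathfrak q_{j-1}M:a_j)+\mathfrak qM)\big)$. After summation by parts, Trung's theorem [T1, Theorem 4.1] reads
$$H(n)\le T(n):=\lambda_0+\sum_{j=1}^d\lambda_j\binom{n+j-1}{j}\qquad(n\ge0).$$
Equality holds for infinitely many $n$ if and only if $\mathbf a$ is a $d$-sequence, and then it holds for all $n$. The leading coefficient $\lambda_d$ can exceed $e$, so the error can have order $n^d$.

Bounds with leading coefficient $e$ are known under additional hypotheses. Suppose that $M$ is generalized Cohen–Macaulay, that is, $h^i=\ell(H^i_{\mathfrak m}(M))<\infty$ for $i<d$. Then, by [T2, Theorem 4.1],
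$$H(n)\le e\binom{n+d}{d}+\sum_{j=1}^{d-1}\sum_{i=1}^{d-j}\binom{d-j-1}{i-1}h^i\binom{n+d-j}{d-j}+h^0.\tag{1.1}$$
For $M=A$, generic $a_i\in\mathfrak m$ and an extended degree $D$ of $A$, the proof of [RTV, Theorem 2.1] gives
$$H(n)\le e\binom{n+d}{d}+(D-e)\binom{n+d-1}{d-1}.\tag{1.2}$$
In the other direction, $H(n)\ge e\binom{n+d}{d}$ by Hayasaka and Hyry [HH].

A Hilbert–Samuel function equals its polynomial once $n$ is at least the Castelnuovo–Mumford regularity of the associated graded module $G_I(M)$. For $d\ge2$, the best general bounds on this regularity that I know are the following.

* For a parameter ideal of a generalized Cohen–Macaulay ring with Buchsbaum invariant $\mathbb I=\sum_{i<d}\binom{d-1}{i}h^i$, Linh and Trung [LT] give $\max\{(4\mathbb I)^{(d-1)!}-\mathbb I-1,\,0\}$.
* For the maximal ideal, with $\delta=D-e$, Rossi, Trung and Valla [RTV, Theorem 3.3] give $e^{(d-1)!-1}(e^2+e\delta+2\delta-e)^{(d-1)!}-\delta$, following Srinivas and Trivedi [ST].

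The extensions to modules and $\mathfrak m$-primary ideals [L, DH], and the resulting bounds on Hilbert coefficients [RTV, GO], also have factorial exponents.

### New results

For $a\in\mathfrak m$ and a finitely generated module $N$, put
$$\Gamma_aN=\bigcup_n(0:_Na^n),\qquad \Lambda_aN=N/(\Gamma_aN+aN).$$
For $J\subseteq\{1,\dots,d\}$, define $M_J$ as follows. Start with $M$ and, for $i=1,\dots,d$ in this order, apply $\Lambda_{a_i}$ if $i\in J$ and $\Gamma_{a_i}$ if $i\notin J$. The result is a subquotient of $M$ killed by a power of $\mathfrak q$, so it has finite length. Set
$$u_j=\sum_{|J|=d-j}\ell(M_J),\qquad U(n)=\sum_{j=0}^du_j\binom{n+d-j}{d-j}.$$

**Theorem A.** *Let $\mathbf a$ be any system of parameters of $M$.*

1. *We have $u_0=e$ and $H(n)\le U(n)$ for all $n\ge0$.*
2. *If $\mathbf a$ is a $d$-sequence, then $H=U=T$. Otherwise $T(n)-H(n)\to\infty$ and*
$$U(n)-H(n)=O\!\left(\frac{T(n)-H(n)}{n}\right).$$
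*In particular, $U(n)<T(n)$ for all large $n$ in this case.*
3. *Suppose that $\mathbf a$ is filter-regular, and fix one $n\ge0$. Then $H(n)=U(n)$ if and only if $H^0_{\mathfrak m}(M)\cap\mathfrak q^{n+1}M=0$ and $\mathbf a$ is a $d$-sequence on $M/H^0_{\mathfrak m}(M)$. For $n=0$ this means that $\mathbf a$ is a $d$-sequence on $M$.*
4. *If $M$ is generalized Cohen–Macaulay, then $u_d=h^0$ and $u_j\le\sum_{i=1}^{d-j}\binom{d-j-1}{i-1}h^i$ for $0<j<d$. Thus $U$ is coefficientwise at most the bound (1.1), and $u_1+\dots+u_d\le\mathbb I$.*

For filter-regular sequences, parts (1) and (3) follow the inductive pattern of [T2]. The main points are the construction for arbitrary sequences and the comparison in (2).

Now let $I\subseteq\mathfrak m$ be any ideal with $\ell(M/IM)<\infty$. Write its Hilbert–Samuel polynomial as $P(n)=\sum_j(-1)^je_j\binom{n+d-j}{d-j}$, with $e=e_0$.

**Theorem B.** *Let $d\ge1$ and let $\mathbf a$ be a superficial sequence for $I$ on $M$. Put $\gamma_0=0$ if $I=\mathfrak q$, and $\gamma_0=e$ otherwise. Define*
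$$\gamma_j=\binom{\gamma_{j-1}+1}{2}+u_j,\qquad c=\binom{\gamma_0+1}{2}+u_1+\dots+u_d.$$

1. *We have $\operatorname{reg}G_I(M)\le\max\{\gamma_{d-1}-1,0\}+u_d$. For $d\ge2$ this is at most $c^{2^{d-2}}$, so $\ell(M/I^{n+1}M)=P(n)$ for $n\ge c^{2^{d-2}}$.*
2. *We have $|e_j|\le3c^{2^{j-1}}$ for $1\le j\le d$.*
3. *If $I=\mathfrak q$, then $u_1=-e_1$, and for all $n\ge0$,*
$$e\binom{n+d}{d}+\sum_{0\le i<\min(u_1,\,n+1)}\binom{n-i+d-1}{d-1}\le H(n)\le U(n).$$

The two bounds in (3) differ by $O(n^{d-2})$.

**Corollary C.** *Let $d\ge2$. The bounds $\operatorname{reg}G_I(M)\le C^{2^{d-2}}$ and $|e_j|\le3C^{2^{j-1}}$ for $1\le j\le d$ hold in each of the following cases.*

1. *$M$ is generalized Cohen–Macaulay, $I$ is a parameter ideal, and $C=\mathbb I$.*
2. *$M$ is Cohen–Macaulay, $I$ is arbitrary, and $C=\binom{e+1}{2}$.*
3. *$k$ is infinite, $I=\mathfrak m$, $D$ is an extended degree, and $C=\binom e2+D(M)$.*

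This lowers the exponent of $\mathbb I$ in [LT] for all $d\ge4$. For Cohen–Macaulay rings it changes the exponent of $e$ in [RTV] from $3(d-1)!-1$ to $2^{d-1}$, which is smaller for all $d\ge3$. The proof also shows that $U$ is at most the bound (1.2).

**Theorem D.** *Let $d\ge2$, $j=\lfloor(d-2)/3\rfloor$ and $t\ge4$. There exist*

1. *a $d$-dimensional generalized Cohen–Macaulay local ring with $\mathbb I\le d^2\,7^jt$ and a parameter ideal $I$, and*
2. *a $d$-dimensional Cohen–Macaulay local ring with $e\le3d\,7^jt$ and $I=\mathfrak m$,*

*such that in each case $\ell(A/I^{n+1})\ne P(n)$ for some $n\ge t^{3^j}-4$.*

Hence the optimal exponent of $\mathbb I$ in the regularity bound lies between $3^{\lfloor(d-2)/3\rfloor}$ and $2^{d-2}$. It is therefore $2^{\Theta(d)}$. I do not determine its exact value.

**Notation.** For a function $f$ on $\mathbb N$, put $\Sigma f(n)=\sum_{m=0}^nf(m)$, and let $\Delta$ be the inverse of $\Sigma$. Subscripts indicate the module under consideration.

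## 2. Proof of Theorem A

Write $a=a_1$ and $\mathbf a'=a_2,\dots,a_d$, and put
$$L=\Gamma_aM,\qquad M'=M/L,\qquad N=M'/aM',\qquad \bar M=M/aM.$$
The element $a$ is regular on $M'$. Functions attached to $L$, $N$ and $\bar M$ are formed with $\mathbf a'$.

Put $w_M(n)=\ell((\mathfrak q^{n+1}M:a)/\mathfrak q^nM)$. The kernel and cokernel of $a:M/\mathfrak q^nM\to M/\mathfrak q^{n+1}M$ give
$$\Delta H_M=H_{\bar M}-w_M.\tag{2.1}$$
By definition, $U_M=U_L+\Sigma U_N$. Also $H_M(n)=\ell(L/(L\cap\mathfrak q^{n+1}M))+H_{M'}(n)$. Applying (2.1) to $M'$, we obtain
$$\begin{aligned}U_M(n)-H_M(n)={}&\big[U_L(n)-\ell(L/(L\cap\mathfrak q^{n+1}M))\big]\\&+\Sigma(U_N-H_N)(n)+\Sigma w_{M'}(n).\end{aligned}\tag{2.2}$$

### Part (1)

The definition of $U$ and formula (2.2) make sense for every finite sequence in $\mathfrak m$ with $\ell(M/\mathfrak qM)<\infty$. We prove $H\le U$ in this generality, by induction on the length of the sequence. For the empty sequence both sides equal $\ell(M)$.

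A power of $a$ kills $L$ and $N$, so the induction hypothesis applies to both. Since $\ell(L/(L\cap\mathfrak q^{n+1}M))\le H_L(n)$, all three terms on the right of (2.2) are nonnegative.

For a system of parameters with $d\ge1$ we have $\dim L<d$. Hence $\mathbf a'$ is a system of parameters of $N$, and $e(\mathbf a;M)=e(\mathbf a;M')=e(\mathbf a';N)$. Induction gives $u_0=e$.

### Part (3)

The case $d=0$ is trivial, so let $d\ge1$. Filter-regularity gives $L=H^0_{\mathfrak m}(M)$ and $U_L=\ell(L)$. It passes to $\mathbf a$ on $M'$ and to $\mathbf a'$ on $N$.

Let $V_i=\bigcup_n(\mathfrak q_iM:\mathfrak m^n)$, so that $L=V_0\subseteq V_i$. By [T1, Theorem 1.1 (iv), (vii)], a filter-regular system of parameters is a $d$-sequence on $M$ exactly when $V_i\cap\mathfrak qM=\mathfrak q_iM$ for all $i<d$. The same condition on $M'$ reads $(V_i\cap\mathfrak qM)+L=\mathfrak q_iM+L$. Hence $\mathbf a$ is a $d$-sequence on $M$ if and only if it is one on $M'$ and $L\cap\mathfrak qM=0$. This proves the last sentence of (3).

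We prove the equivalence by induction on $d$. The first term of (2.2) is $\ell(L\cap\mathfrak q^{n+1}M)$. Since $a$ is regular on $M'$, the sequence $\mathbf a$ is a $d$-sequence on $M'$ exactly when $\mathbf a'$ is one on $N$.

If $H(n)=U(n)$, then (2.2) gives $L\cap\mathfrak q^{n+1}M=0$ and $U_N(0)=H_N(0)$. By induction, $\mathbf a'$ is a $d$-sequence on $N$.

Conversely, suppose that the two conditions hold. Then $U_N=H_N$ by induction. Also $\mathfrak q^{m+1}M':a=\mathfrak q^mM'$ for all $m$, by [T1, Corollary 1.2 (iii)]. So every term of (2.2) vanishes.

### Part (2)

If $\mathbf a$ is a $d$-sequence, it is filter-regular, and $H=U=T$ by (3) and Trung's theorem.

Assume that it is not. Put $E_M=T_M-H_M\ge0$. This function is eventually polynomial, so it suffices to prove
$$\Delta E_M(n)\ge1\ \text{ for }n\gg0,\qquad U_M-H_M=O(\Delta E_M).\tag{2.3}$$
We use induction on $d$, the case $d=0$ being vacuous.

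**Step 1: growth of $E_M$.** Put $K=0:_Ma$. We have $\lambda_0(\bar M)=\lambda_0(M)$ and $\lambda_j(\bar M)=\lambda_{j+1}(M)$ for $j\ge1$. Hence, for $n\ge1$,
$$\Delta T_M(n)=T_{\bar M}(n)-(\lambda_0-\lambda_1)=T_{\bar M}(n)-\ell(K/(K\cap\mathfrak qM)).$$
Moreover $w_M(n)\ge\ell(K/(K\cap\mathfrak q^nM))$. So (2.1) gives
$$\Delta E_M(n)\ge E_{\bar M}(n)+\ell\big((K\cap\mathfrak qM)/(K\cap\mathfrak q^nM)\big).\tag{2.4}$$
Either $K\cap\mathfrak qM\ne0$, or $\mathbf a'$ is not a $d$-sequence on $\bar M$. In the first case the last term is eventually positive, by Krull's intersection theorem. In the second case $E_{\bar M}$ is eventually positive, by induction. This proves the first half of (2.3).

**Step 2: the first two terms of (2.2).** Let $s=\max\{\dim L,0\}$. We claim that $n^s=O(\Delta E_M)$. For $s=0$ this is Step 1. Suppose $s>0$. As $a$ is nilpotent on $L$, the modules $K$ and $L$ have the same support. By Artin–Rees, the last term of (2.4) therefore grows like $n^s$, which proves the claim.

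Each $\Lambda_{a_i}$ lowers dimension and kills modules of finite length, while $\Gamma_{a_i}$ does not raise dimension. Thus $L_J=0$ for $|J|>s$, and $U_L=O(n^s)$. So the first term of (2.2) is $O(\Delta E_M)$.

The exact sequence $L\to\bar M\to N\to0$ gives $\lambda_j(N)\le\lambda_j(\bar M)$ for all $j$, and $H_{\bar M}-H_N=O(n^s)$. Using (2.4), we get
$$E_N+1\le E_{\bar M}+O(n^s)=O(\Delta E_M).\tag{2.5}$$
By induction, either $U_N=H_N$ or $U_N-H_N=O(\Delta E_N)$. In both cases $\Sigma(U_N-H_N)=O(E_N+1)$. By (2.5), the second term of (2.2) is $O(\Delta E_M)$.

**Step 3: the last term of (2.2).** Let $X_i$ act on $G_{\mathfrak q}(M')$ as $a_i$ in degree one. Put $B=G_{\mathfrak q}(M')/X_1G_{\mathfrak q}(M')$. We first show that
$$\ell(B_n)\le\Delta T_N(n)\qquad(n\ge1).\tag{2.6}$$

We have $B_n=\sum_\mu\mu B_0$, where $\mu$ runs over the monomials of degree $n$ in $X_2,\dots,X_d$. Order these monomials by the sum of the indices of their factors, breaking ties arbitrarily. Let $X_j$ be the last variable dividing $\mu$. If $v\in\mathfrak q_{j-1}M':a_j$, then $X_j\bar v\in\sum_{2\le i<j}X_iB_0$, so $\mu\bar v\in\sum_{\mu'<\mu}\mu'B_0$.

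Thus $\mu$ contributes at most $\lambda_j(M')=\lambda_{j-1}(N)$ to $\ell(B_n)$. There are $\binom{n+j-3}{j-2}$ monomials with last variable $X_j$. Summing over $j$ proves (2.6).

Put $Q_n=aM'\cap\mathfrak q^nM'$. The kernel of the surjection $B_n\to G_{\mathfrak q}(N)_n$ is isomorphic to $Q_n/(Q_{n+1}+a\mathfrak q^{n-1}M')$. By (2.6),
$$\ell\big(Q_n/(Q_{n+1}+a\mathfrak q^{n-1}M')\big)\le\Delta E_N(n)\qquad(n\ge1).\tag{2.7}$$

Since $a$ is regular on $M'$, we have $w_{M'}(n)=\ell(Q_{n+1}/a\mathfrak q^nM')$. By Artin–Rees there is a fixed $r$ with $Q_{n+r+1}\subseteq a\mathfrak q^nM'$ for all $n\ge0$. Filter $Q_{n+1}$ by the submodules $Q_{n+i}+a\mathfrak q^nM'$ for $1\le i\le r+1$. The $i$-th factor is a quotient of the module in (2.7) in degree $n+i$. Hence
$$w_{M'}(n)\le\sum_{i=1}^r\Delta E_N(n+i),$$
and so
$$\Sigma w_{M'}(n)\le rE_N(n+r)=O(E_N(n)+1).$$
By (2.5), this completes the proof of (2.3).

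### Part (4)

Every system of parameters of a generalized Cohen–Macaulay module is filter-regular. So $u_d=h^0$ and $u_j(M)=u_j(N)$ for $j<d$.

For $d\ge2$, the sequence $0\to M'\xrightarrow{a}M'\to N\to0$ gives $h^0(N)\le h^1$ and $h^i(N)\le h^i+h^{i+1}$ for $0<i<d-1$. The bound on $u_j$ follows by induction and Pascal's rule. Finally, $\sum_{j=1}^{d-i}\binom{d-j-1}{i-1}=\binom{d-1}{i}$, which gives $u_1+\dots+u_d\le\mathbb I$. ∎

**Examples.** Let $A=k[[x,y]]$, $\mathbf a=x,y$ and $t\ge2$. For both modules below,
$$T(n)=2\binom{n+2}{2},\qquad U(n)=\binom{n+2}{2}+t(n+1).$$

* For $M=(x^t,y^t)$ we have $U(n)-H(n)=\binom t2$ for $n\ge t-2$, whereas $T(n)-H(n)\sim n^2/2$. The regularity is $t-1$. So the first bound in Theorem B(1) is attained, and so is the lower bound in Theorem B(3).
* For $M=A\oplus A/(x-y^t)$ we have $U(n)-H(n)=(t-1)(n+1)$ and $T(n)-H(n)\sim n^2/2$. So the factor $1/n$ in Theorem A(2) is optimal.

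For small $n$ one can have $U(n)>T(n)$, because $T(0)=H(0)$. A polynomial bound with the correct leading coefficient cannot avoid this, since for $d=1$ the polynomial $U$ is already the Hilbert–Samuel polynomial.

## 3. Proofs of Theorem B and Corollary C

We write $H^i_+$ for local cohomology with respect to the irrelevant ideal. Thus $\operatorname{reg}G=\max\{n+i:H^i_+(G)_n\ne0\}$. We use two classical theorems on a standard graded $k$-algebra $C$ with Hilbert function $f$ and Hilbert polynomial $p$.

*Macaulay* [BH, Theorem 4.2.10]. For $n\ge1$ we have $f(n+1)\le f(n)^{\langle n\rangle}$. The strictly increasing operator $x\mapsto x^{\langle n\rangle}$ adds one to both entries of each binomial coefficient in the $n$-th Macaulay expansion of $x$.

*Gotzmann* [BH, Theorem 4.3.2]. There is a unique representation
$$p(n)=\sum_{i=0}^{g-1}\binom{n-i+b_i}{b_i},\qquad b_0\ge\dots\ge b_{g-1}\ge0,\tag{3.1}$$
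and $H^i_+(C)_n=0$ whenever $i\ge1$ and $n+i\ge g$.

Let $\tilde p(n)$ denote the sum of the terms in (3.1) with $i\le n$.

**Lemma 3.1.** *Let $f$ be the sum of the Hilbert functions of standard graded $k$-algebras $C_1,\dots,C_r$, and let $p$ be its polynomial. Then $p$ has a representation (3.1), and $f(n)\ge\tilde p(n)$ for all $n\ge0$. Moreover $H^i_+(C_l)_n=0$ for all $l$ whenever $i\ge1$ and $n+i\ge g$.*

*Proof.* We may assume $r\ge1$. The fibre product $C$ of the $C_l$ over $k$ is standard graded, and there is an exact sequence $0\to C\to\bigoplus C_l\to k^{r-1}\to0$. So $C$ has Hilbert function $f$ in positive degrees, and $H^i_+(C)$ surjects onto $\bigoplus H^i_+(C_l)$ for $i\ge1$. Gotzmann's theorem now gives everything except the inequality $f\ge\tilde p$.

That inequality is clear for $n=0$, so let $n\ge1$. For $v\le g$ put $\phi_v(m)=\sum_{i<v}\binom{m-i+b_i}{m-i}$. For $m\ge\max(v,1)$ this is an $m$-th Macaulay expansion, so $\phi_v(m)^{\langle m\rangle}=\phi_v(m+1)$.

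Suppose $f(n)<\tilde p(n)$. If $n<g$, then $f(n)\le\phi_n(n)$, and Macaulay's theorem gives $f(m)\le\phi_n(m)<p(m)$ for large $m$. If $n\ge g$, then $f(n)<\phi_g(n)$, and it gives $f(m)<\phi_g(m)=p(m)$ for all $m\ge n$. Both conclusions are impossible. ∎

### The sections

Define $N_d=M$ and $N_{j-1}=\Lambda_{a_{d-j+1}}N_j$. A superficial sequence is filter-regular. Hence $N_j$ has dimension $j$, it is a quotient of $M/\mathfrak q_{d-j}M$ by a submodule of finite length, and $u_j=\ell(H^0_{\mathfrak m}(N_j))$.

Put $N_j'=N_j/H^0_{\mathfrak m}(N_j)$ and $H_j(n)=\ell(N_j/I^{n+1}N_j)$. For $j\ge1$ the element $a_{d-j+1}$ is superficial and regular on $N_j'$. Therefore $I^{n+1}N_j':a_{d-j+1}=I^nN_j'$ for $n\gg0$. Formula (2.1), with $I$ in place of $\mathfrak q$, gives
$$H_j\le u_j+\Sigma H_{j-1},\qquad \Delta H_j(n)=H_{j-1}(n)\ \text{ for }n\gg0.\tag{3.2}$$
In particular, every $N_j$ has multiplicity $e$.

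The module $G_I(N_j)$ is generated in degree zero. A composition series of its degree-zero part generates a filtration whose factors are cyclic and killed by $\mathfrak m$. These factors are standard graded $k$-algebras. If $I=\mathfrak q$, they are quotients of a polynomial ring in $j$ variables, and comparing multiplicities shows that exactly $e$ of them are the whole polynomial ring.

Put
$$F_j(n)=H_j(n)-(e-\gamma_0)\binom{n+j}{j}.$$
Whether or not $I=\mathfrak q$, the function $\Delta F_j$ is a sum of Hilbert functions of standard graded algebras. So is $F_j$, by adjoining a variable to each algebra. Thus Lemma 3.1 applies to both. The relations (3.2) also hold with $F$ in place of $H$.

Let $p_j$ be the polynomial of $F_j$, and let $g_j$ be the number of terms in its representation (3.1). Put $p_{-1}=0$ and $g_{-1}=0$. Note that $g_0=\gamma_0$.

The next recursion has the same form as Dubé's recursion for the Macaulay constants of a polynomial ideal [D]. See [N] for the relation of those constants to Gotzmann's theorem. We use it in place of Mumford's induction, which is the source of the factorial in [RTV, LT].

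**Lemma 3.2.** *For $0\le j<d$,*
$$0\le g_{j+1}-g_j\le u_{j+1}+\binom{g_j}{2}-\binom{g_{j-1}}{2}.$$
*Consequently $g_j\le\gamma_j$ for $0\le j\le d$.*

*Proof.* We have $p_j(n)-p_j(n-1)=p_{j-1}(n)$. By the uniqueness of (3.1), the representation of $p_j$ arises from that of $p_{j-1}$ by raising each $b_i$ by one and appending some terms with $b_i=0$. Thus $g_j\ge g_{j-1}$, and
$$\tilde p_j(n)=\Sigma\tilde p_{j-1}(n)+\#\{i:g_{j-1}\le i<g_j,\ i\le n\}.$$

Put $\psi_j=F_j-\Sigma\tilde p_{j-1}$. This function equals $g_j-g_{j-1}$ for large $n$. It is nondecreasing, by Lemma 3.1 applied to $\Delta F_j$. So $\psi_j(n)\le g_j-g_{j-1}$ for all $n$, that is,
$$F_j(n)-\tilde p_j(n)\le\#\{i:g_{j-1}\le i<g_j,\ i>n\}.$$
Summing over $n\ge0$ gives
$$\sum_{n\ge0}\big(F_j(n)-\tilde p_j(n)\big)\le\binom{g_j}{2}-\binom{g_{j-1}}{2}.$$

By (3.2), $\psi_{j+1}\le u_{j+1}+\Sigma(F_j-\tilde p_j)$. Letting $n\to\infty$ proves the recursion. It implies $g_{j+1}\le\binom{g_j+1}{2}+u_{j+1}$, and hence $g_j\le\gamma_j$. ∎

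For integers $x,y\ge0$ we have $\binom{x+1}{2}+y\le(x+y)^2$. By induction,
$$\gamma_j+u_{j+1}+\dots+u_d\le c^{2^{j-1}}\qquad(1\le j\le d).\tag{3.3}$$

### Proof of Theorem B(1)

Put $L=H^0_{\mathfrak m}(M)$, $M'=M/L$, $G=G_I(M)$, $G'=G_I(M')$ and $\rho=\max\{g_{d-1}-1,0\}$.

Filter $G'$ by standard graded algebras as above. If $I=\mathfrak q$, set aside the $e$ polynomial rings, which have regularity zero. The Hilbert polynomials of the remaining factors add up to $p_{d-1}$. By Lemma 3.1,
$$H^i_+(G')_n=0\qquad\text{for }i\ge1,\ n+i>\rho.$$
The next two steps are module versions of [RTV, Propositions 3.2 and 3.1]. The first rests on an observation of Hoa.

Let $\mathcal R=\bigoplus_{n\ge0}I^nM'$. Then $H^0_+(\mathcal R)=0$, and $\mathcal R_{\ge1}$ and $\mathcal R$ have the same local cohomology in positive degrees. For $n\ge\rho$, the sequence $0\to\mathcal R_{\ge1}(1)\to\mathcal R\to G'\to0$ therefore gives an exact sequence
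$$0\to H^0_+(G')_n\to H^1_+(\mathcal R)_{n+1}\to H^1_+(\mathcal R)_n\to0.$$
Since $H^1_+(\mathcal R)_n=0$ for large $n$, descending induction shows that all three terms vanish for $n\ge\rho$. Thus $\operatorname{reg}G'\le\rho$.

The kernel $K$ of $G\to G'$ has length $\ell(L)=u_d$. Generators of $I$ give surjections $G_0[X_1,\dots,X_m]\to G\to G'$. The kernel of the composite has regularity at most $\rho+1$, so it is generated in degrees at most $\rho+1$. The same is true of its quotient $K$.

Hence, if $K_n=0$ for some $n\ge\rho+1$, then $K$ vanishes in all later degrees. It follows that $K_n=0$ for $n>\rho+u_d$, and so $\operatorname{reg}G\le\rho+u_d$. Lemma 3.2 and (3.3) finish the proof.

### Proof of Theorem B(2)

For $j\ge1$ we have $(-1)^je_j=p_j(-1)$. In the representation of $p_j$, we have $b_i=j-l$ for $g_{l-1}\le i<g_l$. Since $\binom{b-1-i}{b}=(-1)^b\binom ib$,
$$|e_j|\le\sum_{l=0}^j\sum_{i<g_l}\binom{i}{j-l}=\sum_{l=0}^j\binom{g_l}{j-l+1}.$$
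The term with $l=0$ is at most $\binom{g_0}{2}^j\le c^{2^{j-1}}$. For $l\ge1$ we have $g_l\le c^{2^{l-1}}$ and $(j-l+1)2^{l-1}\le2^{j-1}$, so the $l$-th term is at most $c^{2^{j-1}}/(j-l+1)!$. The total is at most $3c^{2^{j-1}}$.

### Proof of Theorem B(3)

Here $g_0=0$, and $I$ acts on $N_1$ as the principal ideal $(a_d)$. So $H_1(n)=e(n+1)+u_1$ for large $n$. This gives $g_1=u_1=-e_1$. The first $u_1$ terms in the representation of $p_d$ have $b_i=d-1$, so the lower bound follows from $F_d\ge\tilde p_d$. The upper bound is Theorem A(1). ∎

### Proof of Corollary C

In cases (1) and (2) we may pass to $A[X]_{\mathfrak mA[X]}$ and assume that $k$ is infinite. Then superficial sequences exist, and every parameter ideal is generated by one. Theorem A(4) gives $c\le C$ in both cases.

For case (3), recall the axioms of an extended degree [RTV, §2]:

* $D(N)=D(N/H^0_{\mathfrak m}(N))+\ell(H^0_{\mathfrak m}(N))$;
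* $D(N)\ge D(N/aN)$ for generic $a\in\mathfrak m$;
* $D(N)=e(N)$ if $N$ is Cohen–Macaulay.

Choose the $a_i$ successively generic. Then $D(N_j)\ge u_j+D(N_{j-1})$, so $u_1+\dots+u_d\le D(M)-e$. This gives $c\le C$. It also shows that $U$ is at most the bound (1.2). ∎

## 4. Proof of Theorem D

We encode reversible counter systems in binomial relations, an idea due to Mayr and Meyer [MM] and refined by Yap [Y]. The system below cubes its count using three new counters.

### Counting networks

A *network* with $r$ counters is a finite connected directed graph with two distinct distinguished vertices $s$ and $f$. Each edge is either *marked*, with label $0\in\mathbb Z^r$, or unmarked, with a label $\pm\epsilon_i$ or $\epsilon_i-\epsilon_l$. Here the $\epsilon_i$ are the unit vectors.

A *state* is a pair $(p,\alpha)$, where $p$ is a vertex and $\alpha\in\mathbb N^r$. A step follows an edge forwards and adds its label, or follows it backwards and subtracts its label. The counters must stay in $\mathbb N^r$. The *weight* of a walk is the number of forward steps along marked edges minus the number of backward ones.

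The network *counts to $R$* if:

* (a) some walk from $(s,0)$ to $(f,0)$ uses only forward steps;
* (b) every walk from $(s,0)$ to a state $(s,\alpha)$ has $\alpha=0$ and weight $0$, and every walk from $(s,0)$ to a state $(f,\alpha)$ has $\alpha=0$ and weight $R$.

By prefixing the walk in (a), one obtains the analogue of (b) for walks starting at $(f,0)$, with weights $-R$ and $0$.

**Lemma 4.1.** *For $t\ge2$ and $j\ge0$, some network with $3j$ counters and at most $7^jt$ edges counts to $t^{3^j}$.*

*Proof.* For $j=0$ take a path of $t$ marked edges.

Suppose that $\mathcal N$ has $\eta\ge2$ edges and counts to $R$. Add three counters, with unit vectors $x,y,z$. Let $[v]$ denote a copy of $\mathcal N$ in which each marked edge is unmarked and relabelled by $v$. Let $[*]$ denote an unchanged copy. All copies share the old counters. Glue copies and single edges at their endpoints to form the path
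$$s\xrightarrow{[x]}\bullet\xrightarrow{[z]}p\xrightarrow{[-x]}\bullet\xrightarrow{[-x]}f$$
and the two loops
$$p\xrightarrow{\,y-x\,}\bullet\xrightarrow{[*]}p,\qquad p\xrightarrow{[x-y]}\bullet\xrightarrow{\,x-z\,}p.$$
The new network has $6\eta+2\le7\eta$ edges.

To check (b), cut a walk from $(s,0)$ at its visits to the displayed vertices. By (b) for $\mathcal N$, the old counters vanish at each visit. A piece that enters a copy and returns to the same end has no effect. Crossing $[v]$ adds $\pm Rv$, and crossing $[*]$ contributes weight $\pm R$.

Let $\theta=0$ if the walk ends at $s$, and $\theta=1$ if it ends at $f$. Let $m_1,m_2$ be its net numbers of turns around the two loops. The final counter vector is
$$\theta R(z-x)+m_1(y-x)+m_2\big(R(x-y)+x-z\big).$$
Its coordinates are nonnegative and sum to zero, so it vanishes. Hence $m_2=\theta R$ and $m_1=\theta R^2$. The weight is $Rm_1=\theta R^3$.

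For (a), go to $p$, arriving with new counters $(R,0,R)$. Taking the first loop $R$ times and then the second loop once changes $(R+i,0,R-i)$ into $(R+i+1,0,R-i-1)$. Do this for $i=0,\dots,R-1$, and then go from $(2R,0,0)$ to $f$. The counters stay nonnegative throughout. ∎

### A linearly presented module

Let $d,j,t$ be as in Theorem D, and put $R=t^{3^j}$ and $\eta=7^jt$. Take the network of Lemma 4.1, adding unused counters so that there are $d-2$ in all. Let $B=k[X_1,\dots,X_{d-2},\tau,\omega]$ and $\mathfrak x=(X_1,\dots,X_{d-2})$.

Let $W$ be the graded $B$-module with a generator $v_p$ of degree zero for each vertex $p$. Its relations are $v_f=0$ and, for each edge $p\to p'$, the relation $Yv_p=Y'v_{p'}$, where:

* $Y=X_i$ if the edge lowers counter $i$, $Y=\tau$ if the edge is marked, and $Y=\omega$ otherwise;
* $Y'=X_i$ if the edge raises counter $i$, and $Y'=\omega$ otherwise.

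Put $J=\operatorname{Ann}(v_s)$. By (a) and (b), $\tau^R\omega^m\in J$ for large $m$.

We claim that $J_n\subseteq\mathfrak x$ for $n<R$. Let $b\le n<R$, and consider the monomials of the free module that can be reached from $\tau^b\omega^{n-b}v_s$ by the edge relations. Each chain of rewritings is a walk from $(s,0)$, and it lowers the exponent of $\tau$ by its weight. By (b), this class contains no monomial at $f$ and no other monomial at $s$.

The linear functional equal to $1$ on this class and $0$ on all other monomials therefore descends to $W$. Its value on $\varphi v_s$ is the coefficient of $\tau^b\omega^{n-b}$ in $\varphi$. That coefficient thus vanishes for $\varphi\in J$, which proves the claim.

So $C=B/(J+\mathfrak x)$ is a proper quotient of $k[\tau,\omega]$ with $\dim_kC_n=n+1$ for $n<R$. Its Hilbert polynomial is constant, so it differs from the Hilbert function at $R-2$ or at $R-1$. There is an exact sequence
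$$0\to C\to W/\mathfrak xv_s\to W/Bv_s\to0.$$
Hence one of the last two modules, call it $V$, has the following property:
$$\dim_kV_n\text{ differs from the Hilbert polynomial of }V\text{ at some }n\ge R-2.\tag{4.1}$$
Write $V=F/Z$, where $F$ is free of rank at most $\eta$ and $Z$ is generated by elements $z_1,\dots,z_b$ of degree one, with $b\le d\eta$.

### The local rings

Let $(S,\mathfrak n)$ be the localization of $B$ at its irrelevant ideal. Localize $F$ and $Z$, keeping the same names, and put $M=Z+\mathfrak n^2F$. For all $m\ge0$,
$$\ell(F/\mathfrak n^mM)=\ell(F/\mathfrak n^{m+1}F)+\dim_kV_{m+1}.\tag{4.2}$$

(1) Let $A=S\ltimes M$ be the idealization, and let $I=\mathfrak nA$, which is a parameter ideal. The only local cohomology of $A$ below degree $d$ is $H^1_{\mathfrak m}(A)\cong F/M$. So $A$ is generalized Cohen–Macaulay, with
$$\mathbb I=(d-1)\ell(F/M)\le(d-1)(d+1)\eta.$$
By (4.2), for all $n\ge0$ the length $\ell(A/I^{n+1})$ is a polynomial in $n$ plus $\dim_kV_{n+2}$. Now apply (4.1).

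(2) Let
$$A=S\oplus\bigoplus_{i=1}^bSy_i\oplus\bigoplus_{i=1}^bSy_i^2\oplus F.$$
Define the multiplication by $y_i^3=z_i\in F$, by $y_iy_l=0$ for $i\ne l$, and by $y_iF=F^2=0$. This is a commutative $S$-algebra, graded with the four summands in degrees $0,1,2,3$. It is local, and it is free over $S$ of rank at most $1+(2d+1)\eta\le3d\eta$. So it is Cohen–Macaulay of dimension $d$ and multiplicity at most $3d\eta$.

For $n\ge2$,
$$\mathfrak m^{n+1}=\mathfrak n^{n+1}\oplus\bigoplus_i\mathfrak n^ny_i\oplus\bigoplus_i\mathfrak n^{n-1}y_i^2\oplus\mathfrak n^{n-2}M.$$
By (4.2), for $n\ge2$ the length $\ell(A/\mathfrak m^{n+1})$ is a polynomial in $n$ plus $\dim_kV_{n-1}$. Again (4.1) gives the assertion. ∎
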